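\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{\vspace{-0.8cm}A short proof of the Sudakov--Tomon theorem\\ on bipartite graphs with no $K_{t,t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\ex}{ex}
\newcommand{\D}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a bipartite graph in which the vertices of one part have degree at most $t$. By a theorem of F\"uredi and of Alon, Krivelevich and Sudakov, an $n$-vertex graph with no copy of $H$ has $O(n^{2-1/t})$ edges. Using the hypergraph removal lemma, Sudakov and Tomon improved this to $o(n^{2-1/t})$ when $H$ contains no $K_{t,t}$. We give a short, elementary proof of their theorem, in which the only quoted result is Ramsey's theorem. The hypergraph regularity and counting lemmas behind the original proof are replaced by a single induction, which is given in full.
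\end{abstract}

\section{Introduction}

For a graph $H$, let $\ex(n,H)$ be the largest number of edges in an $H$-free graph with $n$ vertices. The Erd\H{o}s--Stone--Simonovits theorem \cite{ES66,ES46} determines this function asymptotically when $H$ has chromatic number at least three, but for most bipartite graphs even its order of growth is unknown. The basic upper bound is $\ex(n,K_{s,t})=O(n^{2-1/t})$, due to K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54}. F\"uredi \cite{F91} and Alon, Krivelevich and Sudakov \cite{AKS03} showed that the same bound holds much more generally.

\begin{theorem}\label{thm:degree}
If $H$ is bipartite and all degrees in one of its parts are at most $t$, then $\ex(n,H)=O(n^{2-1/t})$.
\end{theorem}

Norm graphs \cite{ARSz99,KRSz96} show that this bound is attained by $H=K_{s,t}$ once $s>(t-1)!$. Conlon and Lee \cite{CL21} suggested that it can be attained only if $H$ contains $K_{t,t}$.

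\begin{conjecture}\label{conj}
If $t\geq 2$ and the graph $H$ in Theorem \ref{thm:degree} is $K_{t,t}$-free, then $\ex(n,H)=O(n^{2-1/t-c})$ for some $c=c(H)>0$.
\end{conjecture}

They proved the case $t=2$, and Janzer \cite{J19} improved their exponent. For general $t$, Conlon, Janzer and Lee \cite{CJL21} obtained the bound $o(n^{2-1/t})$ when $H$ is $K_{2,2}$-free, and conjectured it when $H$ is $K_{2,t}$-free. Sudakov and Tomon \cite{ST20} then established it for all graphs in Conjecture \ref{conj}.

\begin{theorem}\label{thm:main}
Let $t\geq 2$. If $H$ is a bipartite graph with no copy of $K_{t,t}$, and all degrees in one of its parts are at most $t$, then $\ex(n,H)=o(n^{2-1/t})$.
\end{theorem}

The proof in \cite{ST20} passes to an almost regular subgraph, samples edges and then vertices at random, and builds a large family of edge-disjoint cliques in an auxiliary hypergraph. Its main step is an appeal to the hypergraph removal lemma of Gowers \cite{G07} and of Nagle, R\"odl, Schacht and Skokan \cite{NRS06,RS04}. That lemma is much harder than the rest of the argument. Even its streamlined proofs \cite{ElSz12,I06,T06,T07} are substantial papers, which develop either hypergraph regularity and counting or an infinitary framework.

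In this paper we prove Theorem \ref{thm:main} from Ramsey's theorem alone. There are two simplifications. First, one explicit probability distribution on tuples of vertices takes the place of the almost regular subgraph, the two samplings and the edge-disjoint family. Second, and more importantly, the counting statement that we need has a direct proof (Lemma \ref{lemma:cells}). This is still an argument of regularity type, but it treats one set of coordinates at a time, and the usual counting lemma shrinks to an estimate with two terms.

Several ideas are borrowed. The overall plan, including the way Ramsey's theorem is used, is that of Sudakov and Tomon. The removal of large degrees and the final count of bad tuples follow Janzer and Pohoata \cite{JP20}, who adapted that plan to graphs of bounded VC-dimension, again using the removal lemma. In Lemma \ref{lemma:cells}, the energy increment goes back to Szemer\'edi \cite{Sz78} and to Frieze and Kannan \cite{FK99}. The use of a coarse and a fine partition comes from \cite{AFKS00}, and we use it as Tao \cite{T06} does. Our cells are the atoms of \cite{T06}, or the total colors of Ishigami \cite{I06}, who also proves regularity and counting together. Condition (ii) below is a relative of the extension lemmas of hypergraph regularity (see, e.g., \cite{CFKO09}). What appears to be new is the use of this condition as the induction hypothesis, with a single face added at each step.

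\section{The extremal number of $K_{t,t}$-free bipartite graphs}

\subsection{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and $[k]^{(t)}$ for the family of its $t$-element subsets. For a finite nonempty set $V$ and $A\subseteq[k]$, the set of tuples of elements of $V$ indexed by $A$ is $V^{A}$, and $x_{A}$ is the restriction of a tuple $x$ to $A$. In a graph, $N(T)$ is the set of common neighbors of the members of a set or tuple $T$, and $d(v)$ is the degree of $v$. We need Ramsey's theorem \cite{R30} in the following form.

\begin{lemma}\label{lemma:ramsey}
For all $k\geq t\geq 1$ there is $R=R(k,t)$ such that, whenever the $t$-subsets of an $R$-element set are colored with two colors, some $k$-subset has all its $t$-subsets of the same color.
\end{lemma}

Two probability distributions on a finite set are \emph{$\eta$-close} if the probabilities they give to any event differ by at most $\eta$. The expectations of any function with values in $[0,1]$ then also differ by at most $\eta$. Moreover, if $\alpha$ and $\beta$ are $\eta$-close and $\alpha(E),\beta(E)>0$, then for every event $F$,
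\begin{equation}\label{eq:condition}
|\alpha(F\mid E)-\beta(F\mid E)|\leq\frac{|\alpha(F\cap E)-\beta(F\cap E)|+\beta(F\mid E)\,|\beta(E)-\alpha(E)|}{\alpha(E)}\leq \frac{2\eta}{\alpha(E)}.
\end{equation}

A \emph{complex} is a family $\D$ of nonempty subsets of $[k]$, called \emph{faces}, which is closed under taking nonempty subsets. A random tuple $x\in V^{k}$ is \emph{$K$-bounded} on $\D$ if
$$\PP(x_{A}=z)\leq K|V|^{-|A|}\qquad\text{for all }A\in\D\text{ and }z\in V^{A}.$$

A \emph{coloring} $\chi$ of $\D$ consists of a map $\chi_{A}$ defined on $V^{A}$ for each face $A$. It has \emph{at most $M$ colors} if each of these maps takes at most $M$ values. A coloring $\psi$ \emph{refines} $\chi$ if $\psi_{A}(z)$ always determines $\chi_{A}(z)$. For $S\subseteq[k]$, the \emph{cell} of $z\in V^{S}$ is
$$\chi[z]=\{w\in V^{S}:\ \chi_{A}(w_{A})=\chi_{A}(z_{A})\text{ for every face }A\subseteq S\}.$$
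These cells partition $V^{S}$. We call $x\in V^{k}$ \emph{$(C,\eta)$-regular} for $\chi$ if
\begin{enumerate}[(i)]
\item $|\chi[x]|\geq |V|^{k}/C$, and
\item for $y$ chosen uniformly from $\chi[x]$ and every $S\subseteq [k]$, the distribution of $y_{S}$ is $\eta$-close to the uniform distribution on $\chi[x_{S}]$.
\end{enumerate}
Only (i) is used in the proof of Theorem \ref{thm:main}. The role of (ii) is to carry the induction in the next lemma.

\begin{lemma}\label{lemma:cells}
Let $\D$ be a complex on $[k]$, let $K,M\geq 1$ and let $0<\eta<1$. There is $C=C(k,\D,K,M,\eta)$ with the following property. For every finite nonempty set $V$, every random tuple $x\in V^{k}$ that is $K$-bounded on $\D$, and every coloring $\chi$ of $\D$ with at most $M$ colors, there is a refinement of $\chi$ with at most $C$ colors for which $x$ is $(C,\eta)$-regular with probability at least $1-\eta$.
\end{lemma}

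\begin{proof}
We use induction on the number of faces. If there are none, the only cell in $V^{S}$ is $V^{S}$ itself, and $C=1$ works. Otherwise, let $A$ be a maximal face, and put $\D'=\D\setminus\{A\}$ and $\delta=\eta/(13KM)$. We keep $\chi_{A}$ unchanged and refine only the coloring of $\D'$.

Let $P$ range over the color classes of $\chi_{A}$. For a coloring $\varphi$ of $\D'$ and $z\in V^{A}$, let $f_{P}^{\varphi}(z)$ be the density of $P$ in the cell $\varphi[z]$. With inner products taken with respect to the uniform distribution on $V^{A}$, the function $f^{\varphi}_{P}$ is the orthogonal projection of $1_{P}$ onto the functions that are constant on cells. Hence the \emph{energy} $\En(\varphi)=\sum_{P}\|f_{P}^{\varphi}\|^{2}$ lies in $[0,1]$, and if $\psi$ refines $\varphi$, then
\begin{equation}\label{eq:energy}
\En(\psi)-\En(\varphi)=\sum_{P}\|f_{P}^{\psi}-f_{P}^{\varphi}\|^{2}.
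\end{equation}
A \emph{box} is a subset of $V^{A}$ which is empty or has the form
$$Z=\{z\in V^{A}:\ z_{B}\in Z_{B}\text{ for all nonempty }B\subsetneq A\},\qquad\text{where }Z_{B}\subseteq V^{B}.$$

\medskip\noindent\emph{Choosing the refinement.}
We find a refinement $\varphi$ of $\chi$ on $\D'$, a refinement $\psi$ of $\varphi$, and a number $C'$ bounded in terms of $k,\D,K,M,\eta$, such that
\begin{enumerate}[(a)]
\item $\varphi$ has at most $C'$ colors, and $x$ is $(C',\delta^{2})$-regular for $\varphi$ with probability at least $1-\delta^{2}$;
\item $|\langle 1_{P}-f_{P}^{\psi},1_{Z}\rangle|\leq \delta^{2}/C'$ for every $P$ and every box $Z$;
\item $\En(\psi)-\En(\varphi)\leq\delta^{5}$.
\end{enumerate}
The induction hypothesis, applied to the restriction of $\chi$ to $\D'$, gives $\varphi$ and $C'$ satisfying (a). Start with $\psi=\varphi$. If (b) fails for some $P$ and $Z$, refine $\psi$ to $\psi'$ by recording, for each nonempty $B\subsetneq A$, which tuples lie in $Z_{B}$. Then $Z$ is a union of cells of $\psi'$, so
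$$\|f_{P}^{\psi'}-f_{P}^{\psi}\|\geq|\langle f_{P}^{\psi'}-f_{P}^{\psi},1_{Z}\rangle|=|\langle 1_{P}-f_{P}^{\psi},1_{Z}\rangle|>\delta^{2}/C'.$$
Replace $\psi$ by $\psi'$ and repeat. By \eqref{eq:energy}, we reach (b) after at most $(C'/\delta^{2})^{2}$ steps, each of which at most doubles the number of colors. If (c) fails, restart the whole procedure with $\psi$ in place of $\chi$. Each failed round raises the energy by more than $\delta^{5}$, so there are fewer than $\delta^{-5}$ restarts. The final value of $C'$ is therefore bounded as required.

Let $\chi^{*}$ be the coloring of $\D$ formed by $\varphi$ and $\chi_{A}$. We show that it has the desired property.

\medskip\noindent\emph{Typical tuples.}
Put $g_{P}=f^{\psi}_{P}-f^{\varphi}_{P}$. Call $x$ \emph{typical} if
\begin{itemize}
\item it is $(C',\delta^{2})$-regular for $\varphi$,
\item the color class containing $x_{A}$ has density at least $\delta$ in $\varphi[x_{A}]$, and
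\item the average of $\sum_{P}g_{P}^{2}$ over $\varphi[x_{A}]$ is at most $\delta^{4}$.
\end{itemize}
The last two conditions depend only on $x_{A}$. The second fails on at most an $M\delta$ fraction of each cell in $V^{A}$. By (c), \eqref{eq:energy} and Markov's inequality, the third fails on at most a $\delta$ fraction of $V^{A}$. Since $x$ is $K$-bounded, it is typical with probability at least $1-\delta^{2}-K(M+1)\delta\geq 1-\eta$.

\medskip\noindent\emph{Typical tuples are regular.}
Fix a typical $x$. Let $P$ be the color class containing $x_{A}$, let $q=f_{P}^{\varphi}(x_{A})\geq\delta$, and let $y$ be uniform on $\varphi[x]$. We claim that if $A\not\subseteq S$ and $F\subseteq V^{S}$, then
\begin{equation}\label{eq:key}
\big|\PP(y_{A}\in P,\ y_{S}\in F)-q\,\PP(y_{S}\in F)\big|\leq 3\delta^{2}.
\end{equation}
As $f_{P}^{\varphi}(y_{A})=q$, the difference on the left equals
$$\EE\big[(1_{P}-f_{P}^{\psi})(y_{A})\,1_{F}(y_{S})\big]+\EE\big[g_{P}(y_{A})\,1_{F}(y_{S})\big].$$
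The set $\{w\in\varphi[x]:w_{S}\in F\}$ is defined by conditions on the tuples $w_{B}$ with $B\in\D'\cup\{S\}$, and no such $B$ contains $A$. So fixing the coordinates outside $A$ turns this set into a box. Averaging (b) over those coordinates shows that the first term has absolute value at most $(\delta^{2}/C')\cdot|V|^{k}/|\varphi[x]|\leq\delta^{2}$. The second term has absolute value at most $\EE|g_{P}(y_{A})|$. By (ii) for $\varphi$, this exceeds the average of $|g_{P}|$ over $\varphi[x_{A}]$ by at most $\delta^{2}$, and that average is at most $\delta^{2}$ by the Cauchy--Schwarz inequality. This proves \eqref{eq:key}.

Let $p=\PP(y_{A}\in P)$. Taking $S=\emptyset$ in \eqref{eq:key} gives $|p-q|\leq 3\delta^{2}$, and so $p\geq\delta/2$. Since $\chi^{*}[x]=\{w\in\varphi[x]:w_{A}\in P\}$, this cell has at least $\delta|V|^{k}/(2C')$ elements, which gives (i).

For (ii), note that a uniform element of $\chi^{*}[x]$ is $y$ conditioned on $y_{A}\in P$. Before the conditioning, $y_{S}$ is $\delta^{2}$-close to uniform on $\varphi[x_{S}]$. There are two cases.
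\begin{itemize}
\item If $A\not\subseteq S$, then $\chi^{*}[x_{S}]=\varphi[x_{S}]$. By \eqref{eq:key} and $|p-q|\leq3\delta^{2}$, the conditioning changes each probability $\PP(y_{S}\in F)$ by at most $6\delta^{2}/p\leq 12\delta$.
\item If $A\subseteq S$, then $\chi^{*}[x_{S}]=\{w\in\varphi[x_{S}]:w_{A}\in P\}$. The two distributions are thus conditioned on the same event, and by \eqref{eq:condition} they become $4\delta$-close.
\end{itemize}
In both cases the error is at most $13\delta\leq\eta$. Hence any $C$ that bounds both $M$ and $2C'/\delta$ suffices.
\end{proof}

\subsection{Overview of the proof}

As in \cite{ST20}, it is enough to find the graph $H_{k}$ obtained from the vertex set $[k]$ by adding, for every $S\in[k]^{(t)}$, exactly $t-1$ new vertices with neighborhood $S$. We therefore look for $k$ vertices such that every $t$ of them have at least $t-1$ common neighbors, and such that these common neighborhoods do not overlap.

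The first requirement is met by any $k$ common neighbors of a set of $t-1$ vertices. In an $H_{k}$-free graph, Ramsey's theorem shows that in a constant proportion of these $k$-tuples, every $t$ entries have only boundedly many common neighbors. If the graph has $\Omega(n^{2-1/t})$ edges, a suitable random choice of such a tuple is $K$-bounded for a constant $K$. Lemma \ref{lemma:cells} then supplies $\Omega(n^{k})$ tuples in which every $t$ entries have at least $t-1$, but boundedly many, common neighbors. Once the maximum degree is $o(n)$, overlaps occur in only $o(n^{k})$ of them.

\subsection{The proof of Theorem \ref{thm:main}}

In the part of $H$ whose degrees are at most $t$, attach new leaves to each vertex until its degree is exactly $t$. No $t$ vertices of this part have the same neighborhood afterwards, because $H$ is $K_{t,t}$-free. Thus $H\subseteq H_{k}$ for some $k>t$. Let $h$ be the number of vertices of $H_{k}$, and let $R=R(k,t)$ be given by Lemma \ref{lemma:ramsey}.

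Fix $\epsilon>0$, let $n$ be large, and suppose for a contradiction that $G$ is an $H_{k}$-free graph on an $n$-element vertex set $V$ with at least $\epsilon n^{2-1/t}$ edges. Implicit constants below depend only on $k$, $t$ and $\epsilon$. Call a $k$-tuple of vertices \emph{light} if its entries are distinct and every $t$ of them have fewer than $h$ common neighbors.

\begin{claim}\label{claim:light}
In an $H_{k}$-free graph, every set $W$ of at least $R$ vertices contains at least $(|W|/R)^{k}$ light $k$-tuples.
\end{claim}

\begin{proof}
If every $t$ among some $k$ vertices had at least $h$ common neighbors, we could extend these vertices greedily to a copy of $H_{k}$. By Lemma \ref{lemma:ramsey}, every $R$-subset of $W$ therefore contains a light $k$-tuple. Double counting gives at least $\binom{|W|}{k}/\binom{R}{k}\geq(|W|/R)^{k}$ of them.
\end{proof}

We first remove the large degrees. Suppose that $d(v)>n/\log n$. Taking the first $t$ entries of the light $k$-tuples in $N(v)$, we obtain at least $d(v)^{t}/R^{k}$ different $t$-tuples. Each of them has fewer than $h$ common neighbors, one of which is $v$. As there are only $n^{t}$ tuples of length $t$, there are at most $hR^{k}(\log n)^{t}$ such vertices $v$. Deleting the edges at these vertices costs $o(n^{2-1/t})$ edges. So, after halving $\epsilon$, we may assume that $G$ has maximum degree at most $n/\log n$.

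Call a $t$-tuple $z$ \emph{useful} if its entries are distinct and $t-1\leq|N(z)|<h$. Let $\D$ be the complex of all nonempty subsets of $[k]$ of size at most $t$.

\begin{claim}\label{claim:random}
There are $K=K(k,t,\epsilon)$ and a random tuple $x\in V^{k}$, $K$-bounded on $\D$, such that $x_{S}$ is always useful for every $S\in[k]^{(t)}$.
\end{claim}

\begin{proof}
Let $\T$ be the family of $(t-1)$-sets $T\subseteq V$ with $|N(T)|\geq R$. By convexity,
$$\sum_{T\in\T}|N(T)|\geq\sum_{v\in V}\binom{d(v)}{t-1}-Rn^{t-1}=\Omega(n^{t-1+1/t}).$$
For each $T\in\T$ and each light $x\in N(T)^{k}$, give the pair $(T,x)$ weight $|N(T)|^{t-k}$. By Claim \ref{claim:light}, convexity and $|\T|\leq n^{t-1}$, the total weight $L$ satisfies
$$L\geq R^{-k}\sum_{T\in\T}|N(T)|^{t}\geq R^{-k}n^{-(t-1)^{2}}\Big(\sum_{T\in\T}|N(T)|\Big)^{t}=\Omega(n^{t}).$$
Choose a pair $(T,x)$ with probability proportional to its weight. For every $S\in[k]^{(t)}$, the tuple $x_{S}$ is useful, since $x$ is light and $T\subseteq N(x_{S})$.

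Now fix $S\in[k]^{(t)}$ and a useful $z\in V^{S}$. A pair with $x_{S}=z$ has $T\subseteq N(z)$, which leaves at most $h^{t-1}$ choices for $T$. Each $T$ occurs in at most $|N(T)|^{k-t}$ such pairs, whose total weight is at most $1$. Hence $\PP(x_{S}=z)\leq h^{t-1}/L\leq Kn^{-t}$ for a suitable $K\geq1$. The bound for a smaller face follows by extending it to a $t$-set and summing over the extra coordinates.
\end{proof}

For each $S\in[k]^{(t)}$, color the tuples in $V^{S}$ according to whether they are useful, and use a single color for each smaller face. Apply Lemma \ref{lemma:cells} to this coloring and the tuple from Claim \ref{claim:random}, with $M=2$ and $\eta=1/2$. Some possible value of $x$ is regular for the resulting refinement. Its cell $Q$ has $\Omega(n^{k})$ elements, and $y_{S}$ is useful for all $y\in Q$ and $S\in[k]^{(t)}$.

Call $y\in Q$ \emph{bad} if there are $S\in[k]^{(t)}$ and $j\notin S$ such that $y_{j}$ lies in $N(y_{S})$ or has a neighbor there. Given $S$, $j$ and $y_{S}$, there are at most $h(1+n/\log n)$ such vertices $y_{j}$. So the number of bad tuples is $O(n^{k}/\log n)$, and some $y\in Q$ is not bad.

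The entries of $y$ are distinct, because any two of them belong to a useful $t$-tuple. None of them lies in any set $N(y_{S})$. The sets $N(y_{S})$ are also pairwise disjoint, as a vertex of $N(y_{S})\cap N(y_{S'})$ with $S\neq S'$ would be adjacent to $y_{j}$ for $j\in S'\setminus S$. The entries of $y$, together with $t-1$ vertices from each $N(y_{S})$, therefore give a copy of $H_{k}$ in $G$. This contradiction proves the theorem. \qed

\section{Concluding remarks}

Lemma \ref{lemma:cells} also gives a short proof of the removal lemma used in \cite{ST20}. Suppose that at least $\beta n^{t}$ edges must be deleted from a $t$-uniform hypergraph on $n$ vertices to destroy all cliques of size $k$. Then a maximal family of edge-disjoint $k$-cliques has at least $\beta n^{t}/\binom{k}{t}$ members. Order the vertices of each member arbitrarily. A uniformly random member is then $\binom{k}{t}\beta^{-1}$-bounded on the complex of nonempty sets of size at most $t$. If we color the $t$-tuples according to whether they form edges, the cell of a regular member consists of $\Omega_{k,t,\beta}(n^{k})$ ordered cliques.

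Thus our argument shortens the regularity method behind Theorem \ref{thm:main}, but does not avoid it. Each face added to the complex iterates the previous bound, so the constant in Lemma \ref{lemma:cells} is of Ackermann type. In particular, the proof gives no progress on Conjecture \ref{conj}, which to our knowledge is open for every $t\geq 3$.

\end{document}
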